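\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathcal T}
\newcommand{\w}{\boldsymbol w}

\title{The Spanning-Tree Spectrum via Effective Resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jain proved that simple graphs on $n$ vertices have at least $\exp(cn\log n)$ different numbers of spanning trees, for every fixed $c<1/4$ and all large $n$. We give a short proof whose only outside input is the Matrix--Tree Theorem: a word is encoded in a graph and read back from the factor by which one extra edge increases the number of spanning trees. A separate refinement of the construction extends the result to every $c<1/2$.
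\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write $\tau(G)$ for the number of spanning trees of a graph $G$. The \emph{spanning-tree spectrum} of simple graphs of order $n$ is the set
\[
\T_n:=\{\tau(G): G \text{ is simple and } |V(G)|=n\}.
\]
Cayley's formula shows that $|\T_n|\le \exp(n\log n)$. The purpose of this paper is to give a simpler proof of the following lower bound.

\begin{theorem}[Jain \cite{jain}]\label{thm:main}
If $0<c<1/4$ is fixed and $n$ is sufficiently large, then
\[
|\T_n|\ge \exp(cn\log n).
\]
\end{theorem}

We deduce it from the explicit inequality
\begin{equation}\label{eq:explicit}
|\T_n|^2\ge (n-2m)^m\qquad\text{for all integers } 2\le m<n/2.
\end{equation}
With one more idea, the same method doubles the constant. This supplement is confined to the last section, and the proof of Theorem~\ref{thm:main} does not use it.

\begin{theorem}\label{thm:half}
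The conclusion of Theorem~\ref{thm:main} holds for every fixed $0<c<1/2$.
\end{theorem}

\subsection{Background}

Sedl\'a\v{c}ek \cite{sedlacek} asked in the 1960s how fast $|\T_n|$ grows, and proved a quadratic lower bound. This was raised to $2^{\Omega(\sqrt{n/\log n})}$ by Azarija \cite{azarija}, and to $2^{\Omega(n^{2/3})}$ by work of Stong \cite{stong}. Chan--Kontorovich--Pak \cite{ckp} obtained the first exponential bound, $1.1103^n$, through a connection with continued fractions and Zaremba's conjecture. Alon--Buci\'c--Gishboliner \cite{abg} then reached $1.55^n$ by an elementary argument.

These bounds all hold for planar graphs, which have at most exponentially many spanning trees. For unrestricted graphs, Chan--Kontorovich--Pak conjectured that $|\T_n|=\exp(\Omega(n\log n))$, and Jain's theorem confirmed this. To our knowledge, the proof in \cite{jain} is the only earlier one, and its constant $1/4$ has not previously been improved.

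\subsection{Overview of the proof}

Jain attaches two pairs of twin paths to a shared set of ``anchor'' vertices, so that the degrees along the paths spell a word $\w$. A block-determinant factorization shows that a product of two continuants of $\w$ divides the number of spanning trees. Size estimates and two applications of the divisor bound then control the information lost in passing from words to products, and from products to spanning-tree counts.

We keep the anchors and one pair of twin paths, but look at a ratio instead of a divisor. Send an electric current from the end $u$ of one path to the corresponding end $v$ of its twin. By symmetry all anchors have the same potential, so the effective resistance
\[
\frac{\tau(G+uv)}{\tau(G)}-1
\]
is that of a ladder network. It is given by a continued fraction whose partial quotients are the letters of $\w$. Thus two elements of $\T_n$ determine $\w$ exactly, and \eqref{eq:explicit} follows. The determinant factorization, the size estimates and the divisor bound are no longer needed. Using two counts halves the exponent, and using two paths in place of four restores it.

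The shared anchors, the twin paths and the encoding of a word by degrees are taken from \cite{jain}. Counting pairs of spanning-tree numbers and taking a square root is the device of \cite[Lemma~2.1]{abg}. Continued fractions arise as ratios of spanning-tree counts of planar graphs in \cite{cp,ckp,ckp-resistance}. The two lemmas of the next section are classical, and we prove them for completeness. Our contribution is the observation that a single resistance between twins retains the whole word, together with the overlapping construction of Section~\ref{sec:half}.

\section{Preliminaries}\label{sec:prelims}

For a vertex $a$ of a simple graph $G$, let $e_a\in\mathbb R^{V(G)}$ be its indicator vector. The Laplacian $L$ of $G$ is the matrix given by $Le_a=\deg(a)e_a-\sum_{b\sim a}e_b$.

\begin{theorem}[Matrix--Tree Theorem; see {\cite[Chapter 6]{biggs}}]\label{thm:matrix-tree}
Removing from $L$ the row and column of any one vertex leaves a matrix of determinant $\tau(G)$.
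\end{theorem}

The first lemma is Kirchhoff's formula for effective resistance.

\begin{lemma}\label{lem:edge}
Let $u,v$ be distinct nonadjacent vertices of a connected simple graph $G$. If $f\in\mathbb R^{V(G)}$ satisfies $Lf=y(e_u-e_v)$ for some real $y\ne0$, then
\[
\frac{\tau(G+uv)}{\tau(G)}=1+\frac{f(u)-f(v)}{y}.
\]
\end{lemma}

\begin{proof}
Since $L$ annihilates constants, we may assume that $f(v)=0$. Remove the row and column of $v$ from $L$ to get $M$, and then those of $u$ to get $M'$. Adding $uv$ changes $M$ only by adding $1$ to its $(u,u)$ entry, so $\tau(G)=\det M$ and $\tau(G+uv)=\det M+\det M'$. The restriction of $f$ to $V(G)\setminus\{v\}$ solves $Mf=ye_u$, so Cramer's rule gives $f(u)=y\det M'/\det M$.
\end{proof}

The second lemma is the uniqueness of minus continued fractions. Given a word $\w=(w_1,\dots,w_m)$ of integers $w_i\ge2$, put
\begin{equation}\label{eq:recurrence}
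x_0=0,\qquad x_1=1,\qquad x_{i+1}=w_ix_i-x_{i-1}\quad(1\le i\le m).
\end{equation}

\begin{lemma}\label{lem:decode}
We have $x_0<x_1<\dots<x_{m+1}$, and distinct words of length $m$ have distinct ratios $x_m/x_{m+1}$.
\end{lemma}

\begin{proof}
If $0\le x_{i-1}<x_i$, then $x_{i+1}\ge 2x_i-x_{i-1}>x_i$, which proves the first claim by induction. Hence $x_{i+1}/x_i=w_i-x_{i-1}/x_i$ has ceiling $w_i$. So $x_i/x_{i+1}$ determines both $w_i$ and $x_{i-1}/x_i$. Apply this for $i=m,m-1,\dots,1$.
\end{proof}

\section{The graph family}\label{sec:graph-family}

Let $2\le m<n/2$, put $q=n-2m$, and let $\w\in\{2,\dots,q+1\}^m$. Start with two paths $u_1\cdots u_m$ and $v_1\cdots v_m$ and a clique on $q$ \emph{anchors} $a_1,\dots,a_q$, all vertex-disjoint. For each $i$, join both $u_i$ and $v_i$ to the first $w_i-2$ anchors if $1<i<m$, and to the first $w_i-1$ anchors if $i\in\{1,m\}$. Call the result $G_{\w}$.

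This is a simple graph on $n$ vertices in which $u_i$ and $v_i$ are nonadjacent and both have degree $w_i$. It is connected, because $u_1$ and $v_1$ are adjacent to $a_1$.

\begin{proposition}\label{prop:ratio}
With $x_i$ as in \eqref{eq:recurrence},
\[
\frac{\tau(G_{\w}+u_mv_m)}{\tau(G_{\w})}=1+\frac{2x_m}{x_{m+1}}.
\]
\end{proposition}

\begin{proof}
Let $g_i=e_{u_i}-e_{v_i}$ for $1\le i\le m$, and let $g_0=g_{m+1}=0$. Since $u_i$ and $v_i$ are adjacent to the same anchors, the anchors cancel in $Lg_i$, leaving
\begin{equation}\label{eq:three-term}
Lg_i=w_ig_i-g_{i-1}-g_{i+1}\qquad(1\le i\le m).
\end{equation}
Take $f=\sum_{i=1}^m x_ig_i$. The coefficient of $g_i$ in $Lf$ is $w_ix_i-x_{i-1}-x_{i+1}=0$ for $i<m$, and is $w_mx_m-x_{m-1}=x_{m+1}$ for $i=m$. Thus $Lf=x_{m+1}(e_{u_m}-e_{v_m})$, while $f(u_m)-f(v_m)=2x_m$. Now apply Lemma~\ref{lem:edge}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:counting}

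\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ratio} and Lemma~\ref{lem:decode}, the map
\[
\{2,\dots,q+1\}^m\longrightarrow\T_n\times\T_n,\qquad
\w\longmapsto\bigl(\tau(G_{\w}),\,\tau(G_{\w}+u_mv_m)\bigr)
\]
is injective. This proves \eqref{eq:explicit}. Fix $\alpha$ with $c<\alpha<1/4$ and take $m=\lceil 2\alpha n\rceil$. For large $n$,
\[
\log|\T_n|\ge\frac m2\log(n-2m)\ge\alpha n\log\bigl((1-4\alpha)n-2\bigr)\ge cn\log n.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

The graph $G_{\w}$ spends two vertices on each letter, since a pair of vertices supports only one direction with zero sum. A block of $k$ vertices supports $k-1$ orthogonal such directions. We let each of them serve a different position of the word, while keeping a three-term relation like \eqref{eq:three-term}.

\begin{proposition}\label{prop:blocks}
Let $k\ge4$ be a power of two, let $q>2k$ be an integer, and put $m=(k-2)kq$. If $n\ge k^2q+kq+2$, then
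\[
|\T_n|^2\ge (q/k-2)^m.
\]
\end{proposition}

\begin{proof}
Put $s=k/2$. Divide the $n$ vertices into two terminals $u,v$, a family of $kq$ \emph{blocks} of size $k$, and at least $kq$ anchors. Label the blocks by the integers $2k+1,\dots,2k+q$, using each label $k$ times.

\medskip\noindent\emph{The words.}
Call a sequence of blocks $B_1,\dots,B_m$ \emph{admissible} if no block occurs more than $k-1$ times, consecutive blocks differ, and the unordered pairs $\{B_i,B_{i+1}\}$ are all distinct. Build such a sequence one term at a time. At each step, at most $m/(k-1)\le(k-1)q$ blocks have been used $k-1$ times, so at least $q$ blocks remain available. Among these we need only avoid the current block and the at most $2(k-1)$ blocks that have already appeared next to it. Hence there are at least $(q-2k)^m$ admissible sequences.

Let $w_i$ be the label of $B_i$. A word $\w$ comes from at most $k^m$ sequences, so admissible sequences yield at least $(q/k-2)^m$ different words. It suffices to construct, for each admissible sequence, a pair of elements of $\T_n$ from which $\w$ can be recovered.

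\medskip\noindent\emph{The graph.}
Identify each block with the group $(\mathbb Z/2\mathbb Z)^{\log_2k}$. Its $k-1$ nontrivial characters are pairwise orthogonal $\pm1$-valued functions with zero sum. For $1\le i\le m$, let $g_i$ be a nontrivial character of $B_i$, extended by zero to all vertices, using different characters for different occurrences of a block. Set $g_0=0$, $B_{m+1}=\{u,v\}$ and $g_{m+1}=e_u-e_v$. Then $g_1,\dots,g_{m+1}$ are pairwise orthogonal, and each sums to zero on every block and on $\{u,v\}$.

For $1\le i\le m$, join $a\in B_i$ to $b\in B_{i+1}$ whenever $g_i(a)=g_{i+1}(b)$, and call these edges the $i$th \emph{link}. By admissibility, no loop or repeated edge arises. For $i<m$, the $i$th link adds $s$ to the degree of every vertex in $B_i\cup B_{i+1}$. The last link adds $1$ to each degree in $B_m$, and gives $u$ and $v$ degree $s$. So the degree is now constant on each block, and is less than $2ks$.

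Make the anchors a clique. Join each block completely to enough anchors to raise the degree of its vertices to $s$ times its label. This takes at least one and at most $s(2k+q)\le kq$ anchors. The resulting graph $G$ is simple and connected, and $uv$ is not an edge.

\medskip\noindent\emph{The ratio.}
The adjacency matrix of the $i$th link is the sum of
\[
\tfrac12\bigl(\mathbf 1_{B_i}\mathbf 1_{B_{i+1}}^{T}+g_i\,g_{i+1}^{T}\bigr)
\]
and its transpose. The adjacency matrix of the edges that meet an anchor annihilates every $g_j$, because $g_j$ vanishes on the anchors and sums to zero on each block. We have $\|g_i\|^2=2s$ for $1\le i\le m$ and $\|g_{m+1}\|^2=2$, so orthogonality gives
\[
Lg_i=s(w_ig_i-g_{i-1}-g_{i+1})\quad(1\le i\le m),\qquad
Lg_{m+1}=sg_{m+1}-g_m.
\]
With $x_i$ as in \eqref{eq:recurrence}, take $f=\sum_{i=1}^m x_ig_i+sx_{m+1}g_{m+1}$. The recurrence cancels the coefficients of $g_1,\dots,g_{m-1}$ in $Lf$, and so
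\[
Lf=s(x_{m+1}g_m-x_mg_{m+1})+sx_{m+1}(sg_{m+1}-g_m)
=s(sx_{m+1}-x_m)(e_u-e_v).
\]
Here $sx_{m+1}>x_m$ and $f(u)-f(v)=2sx_{m+1}$. Lemma~\ref{lem:edge} therefore gives
\[
\frac{\tau(G+uv)}{\tau(G)}=1+\frac{2}{s-x_m/x_{m+1}}.
\]
Thus the pair $(\tau(G),\tau(G+uv))$ determines $x_m/x_{m+1}$, and hence $\w$ by Lemma~\ref{lem:decode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $k$ be the power of two in $[\log n,2\log n)$, and let $q=\lfloor (n-2)/(k^2+k)\rfloor$. Proposition~\ref{prop:blocks} applies for large $n$, with $m=(1-o(1))n$ and $\log(q/k-2)=(1-o(1))\log n$. Hence $\log|\T_n|\ge(1/2-o(1))\,n\log n$.
\end{proof}

\end{document}
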